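# A short proof of Γ-convergence for the shearlet Ginzburg–Landau energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Petersen and Süli that a shearlet-based Ginzburg–Landau energy converges to an anisotropic perimeter. It covers every norm and every set of finite perimeter, under weaker assumptions on the shearlet. Beyond the classical phase-field construction, it uses only Parseval's identity, one change of variables and the triangle inequality. The formula linking the shearlet weights to the norm is incorrect in the original statement. We correct it and prove that a correction is necessary. We also remove the restriction on admissible functions that is built into the original energy.

## 1. Introduction

### Previous work

The Ginzburg–Landau energy Γ-converges to the perimeter [MM, M]; for the anisotropic version see [B, Theorem 4.13]. Dobrosotskaya and Bertozzi [DB] proposed replacing its gradient term by a wavelet seminorm. Petersen and Süli [PS, Theorem 2.14] used weighted shearlets in order to reach an arbitrary anisotropy. All references to [PS] are to the arXiv version.

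Theirs is the only proof I know. It uses frame bounds, a periodic norm equivalence, a five-step asymptotic analysis of a straight edge, a covering lemma for polygons, corner estimates, and the classical anisotropic theorem. Here these are replaced by two short lemmas (Section 2) and a direct construction (Section 3). No result of [PS], of shearlet theory, or about Γ-convergence is assumed.

### Setting

Let $\Omega=(0,1)^2$, identified with the torus $\mathbb T^2$ when we take Fourier series. Phase fields $u$ are real-valued, $\|\cdot\|$ is the $L^2(\Omega)$ norm, and $\hat f(\xi)=\int f(x)e^{-2\pi i x\cdot\xi}\,dx$.

Let $\psi\in L^2(\mathbb R^2)$ be nonzero and compactly supported. Assume that

$$
\int_{\mathbb R^2}\Big(1+\frac{|\eta|}{\sqrt{|\eta_1|}}\Big)\,d\mu(\eta)<\infty,
\qquad\text{where } d\mu=\frac{|\hat\psi(\eta)|^2}{\eta_1^4}\,d\eta. \tag{1}
$$

The generators of [PS] are tensor products with
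$|\hat\psi(\eta)|\le C\min\{|\eta_1|,1\}^4(1+|\eta_1|)^{-4}(1+|\eta_2|)^{-4}$, so they satisfy (1). The shearlets are

$$
\psi_{1,a,s}(x)=a^{-3/4}\,\psi\Big(\frac{x_1+sx_2}{a},\frac{x_2}{\sqrt a}\Big),
\qquad \psi_{2,a,s}(x_1,x_2)=\psi_{1,a,s}(x_2,x_1).
$$

As usual, and as in the proofs of [PS], the second cone is obtained by exchanging the coordinates. Fix $\mathfrak a>0$ and compactly supported Lipschitz weights $\omega_1,\omega_2:\mathbb R\to\mathbb R$. With "per" denoting $\mathbb Z^2$-periodisation, set

$$
|u|_B^2=\sum_{j=1}^2\int_0^{\mathfrak a}\!\int_{\mathbb R}\int_\Omega
\omega_j(s)^2\,\big|\langle u,\psi^{\rm per}_{j,a,s}(\cdot-t)\rangle\big|^2\,dt\,ds\,\frac{da}{a^5}.
$$

Let $N$ be a norm on $\mathbb R^2$, and put $L(u)=\|N(\nabla u)\|$ and $W(u)=u^2(1-u)^2$. Define

$$
G_\varepsilon(u)=\varepsilon L(u)^2+\frac1{4\varepsilon}\int_\Omega W(u),
\qquad
E_\varepsilon(u)=\varepsilon|u|_B^2+\frac1{4\varepsilon}\int_\Omega W(u).
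$$

The Petersen–Süli energy $\mathrm{SGL}_\varepsilon$ equals $E_\varepsilon$ on

$$
\mathcal B=\big\{u\in H^1(\Omega):\ |u|_B^2\ge L(u)^2-U(\|\nabla u\|^2)\big\},
\qquad U(y)=\frac{y}{\log_2(2+y)},
$$

and equals $+\infty$ elsewhere. For $X=\Omega$, $\mathbb R^2$ or $\mathbb T^2$, the anisotropic perimeter is

$$
P(D;X)=c\int_{X\cap\partial^*D}N(\nu)\,d\mathcal H^1,\qquad c=\int_0^1\sqrt W,
$$

where $\partial^*D$ is the reduced boundary and $\nu$ its normal. Finally, put

$$
q(\xi)=\kappa\Big(\xi_1^2\,\omega_1(\xi_2/\xi_1)^2+\xi_2^2\,\omega_2(\xi_1/\xi_2)^2\Big),
\qquad \kappa=\frac{\mu(\mathbb R^2)}{8\pi^2}.
$$

A term with a zero denominator is read as zero. Then $q$ is continuous, even and 2-homogeneous. We call the weights *associated with $N$* if $q=N^2$.

Every norm has associated weights. For any $\mathfrak s>1$, let $\beta(s)=(\mathfrak s-|s|)_+$ and $\rho(s)=\beta(s)/\sqrt{\beta(s)^2+\beta(1/s)^2}$. Take $\omega_1(s)=\kappa^{-1/2}\rho(s)N(1,s)$ and $\omega_2(s)=\kappa^{-1/2}\rho(s)N(s,1)$.

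### The theorem

**Theorem 1.** *Let $N$ be any norm and $D\subset\Omega$ any set of finite perimeter.*

*(a) For arbitrary weights, if $u_\varepsilon\in H^1(\Omega)$ and $u_\varepsilon\to\chi_D$ in $L^1$, then*
$$\liminf_{\varepsilon\to0}\mathrm{SGL}_\varepsilon(u_\varepsilon)\ge P(D;\Omega).$$
*If $u_\varepsilon\in H_0^1(\Omega)$, the same holds with $P(D;\mathbb R^2)$.*

*(b) If the weights are associated with $N$, there are $u_\varepsilon\in C_c^\infty(\Omega)$ with $u_\varepsilon\to\chi_D$ in $L^1$ and*
$$\lim_{\varepsilon\to0}\mathrm{SGL}_\varepsilon(u_\varepsilon)=P(D;\mathbb R^2).$$

This is [PS, Theorem 2.14] with one clarification and one correction.

*The clarification.* The statement in [PS] does not distinguish the two perimeters, which agree when $\overline D\subset\Omega$. The reading above is forced. The example $u_\varepsilon\equiv1$ shows that the general lower bound cannot count $\partial\Omega$. By (a), a recovery sequence in $H^1_0$ must count it.

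*The correction.* In place of $q=N^2$, [PS] requires

$$
\mu(\mathbb R^2)=4\pi^2,\qquad
\max\{|n_1|,|n_2|\}\Big(|n_1|\,\omega_1\big(\tfrac{n_2}{n_1}\big)^2+|n_2|\,\omega_2\big(\tfrac{n_1}{n_2}\big)^2\Big)=N(n)^2
\quad(|n|=1). \tag{2}
$$

Part (a) includes this case. **Under (2), however, the recovery assertion is false for every norm**, as we prove in Section 4. The corrected condition leaves the class of norms, sets and limit functionals unchanged.

### What is new

The main contribution is the proof in Sections 2 and 3. Sections 4 and 5 are complements and are not used in it. Section 4 justifies the correction. Section 5 shows that the restriction to $\mathcal B$ can be dropped, a problem raised in [PS, Section 4].

Several ingredients are borrowed.

- The substitution in Lemma 2 is the usual one behind shearlet admissibility [D+]. A multiplier formula on $\mathbb R^2$ appears in [PS, Section 4 and Appendix A], where its further study is suggested.
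- The sliding window in Lemma 3 is the familiar device behind wave packets [CF] and IMS localisation [S].
- The profile construction and the lower bound in Section 3 follow [MM, M].

The multiplier $N(2\pi k)^2$ that appears below was used by Bonnetier, Bretin and Chambolle [BBC] to approximate anisotropic curvature flow. For a recent Fourier argument concerning different, fractional, phase-field energies, see [BP].

### Standard facts used

We use Sard's theorem, the coarea formula for smooth functions, and the dual formula for anisotropic variation [AB, AFP]. To state the last, let $K=\{p:\ |p\cdot\xi|\le N(\xi)\text{ for all }\xi\}$ and

$$
V(v;X)=\sup\Big\{\int_X v\operatorname{div}p:\ p\in C_c^1(X;K)\Big\}.
$$

Then $V(v;X)=\int_XN(\nabla v)$ for $v\in W^{1,1}(X)$. Also $cV(\chi_D;X)=P(D;X)$, with both sides infinite if $D$ does not have finite perimeter. By its definition, $V$ is lower semicontinuous in $L^1$, and on $\mathbb R^2$ or $\mathbb T^2$ it does not increase under mollification.

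## 2. Two Fourier lemmas

**Lemma 2.** *For real $u\in L^2(\Omega)$ we have $|u|_B^2=\sum_{k\in\mathbb Z^2}m(k)|\hat u(k)|^2$, where $m\ge0$ and $|m(k)-q(2\pi k)|\le C|k|^{3/2}$. Consequently, for $u\in H^1(\mathbb T^2)$,*

$$
\Big|\,|u|_B^2-\sum_k q(2\pi k)|\hat u(k)|^2\Big|\le C\|\nabla u\|^{3/2}\|u\|^{1/2}. \tag{3}
$$

*Proof.* The $k$-th Fourier coefficient of $\psi^{\rm per}_{1,a,s}$ is $a^{3/4}\hat\psi(\eta)$, where $\eta=(ak_1,\sqrt a\,(k_2-sk_1))$. By Parseval's identity in $t$, the first cone contributes $\sum_k m_1(k)|\hat u(k)|^2$, with

$$
m_1(k)=\int_0^{\mathfrak a}\!\int_{\mathbb R}\omega_1(s)^2\,|\hat\psi(\eta)|^2\,a^{-7/2}\,ds\,da .
$$

If $k_1=0$ this vanishes, since (1) and the continuity of $\hat\psi$ force $\hat\psi(0,\cdot)=0$. Otherwise the map $(a,s)\mapsto\eta$ has Jacobian of modulus $\sqrt a\,k_1^2$, and so

$$
m_1(k)=k_1^2\int_{\{0<\eta_1/k_1<\mathfrak a\}}\omega_1(s)^2\,d\mu(\eta),
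\qquad \Big|s-\frac{k_2}{k_1}\Big|=\frac{|\eta_2|}{\sqrt{\eta_1k_1}}.
$$

Replace $s$ by $k_2/k_1$, and enlarge the domain to the half-plane $H_k=\{\eta_1k_1>0\}$. The function $\omega_1^2$ is Lipschitz and bounded, and on the added region $1\le|\eta_1|/\sqrt{\mathfrak a\eta_1k_1}$. Hence, by (1),

$$
\big|m_1(k)-\mu(H_k)\,k_1^2\,\omega_1(k_2/k_1)^2\big|
\le Ck_1^2\int\frac{|\eta|}{\sqrt{|\eta_1k_1|}}\,d\mu\le C|k|^{3/2}.
$$

Since $u$ is real, $|\hat u(k)|=|\hat u(-k)|$, so we may replace $m_1$ by its even part. This replaces $\mu(H_k)$ by $\frac12\mu(\mathbb R^2)=4\pi^2\kappa$. Adding the second cone gives the first claim. Hölder's inequality then gives (3). ∎

When $q=N^2$, it remains to compare $L(u)$ with its Fourier counterpart

$$
A(u)=\Big(\sum_kN(2\pi k)^2|\hat u(k)|^2\Big)^{1/2}.
$$

The next lemma says that they are close if the direction of $\nabla u$ varies slowly, however fast its length varies.

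**Lemma 3.** *Let $u\in H^1(\mathbb T^2)$, $0<r<\frac12$ and $\sigma\ge0$. Suppose that for each ball of radius $r$ there is a unit vector $\tau$ with $|\tau\cdot\nabla u|\le\sigma|\nabla u|$ on that ball. Then*

$$
|A(u)-L(u)|\le C\big(\sigma\|\nabla u\|+r^{-1}\|u\|\big),
$$

*where $C$ depends only on $N$.*

*Proof.* For an orthonormal pair $n,\tau$, the triangle inequality gives

$$\big|N(\xi)-N(n)|n\cdot\xi|\big|\le N(\tau)|\tau\cdot\xi|.$$

Let $v\in H^1(\mathbb T^2)$, and apply this with $\xi=2\pi k$ and with $\xi=\nabla v(x)$. It shows that $A(v)$ and $L(v)$ both lie within $N(\tau)\|\tau\cdot\nabla v\|$ of $N(n)\|n\cdot\nabla v\|$. Thus

$$
|A(v)-L(v)|\le C\|\tau\cdot\nabla v\|\qquad\text{for every unit vector }\tau. \tag{4}
$$

Now choose a real $\theta\in C_c^\infty(B_r(0))$ with $\|\theta\|=1$ and $\|\nabla\theta\|\le C/r$, viewed as a function on the torus. Put $\theta_z=\theta(\cdot-z)$, and write $[F]=(\int_{\mathbb T^2}F(z)^2dz)^{1/2}$. By Fubini's theorem, $[\,\|\theta_zf\|\,]=\|f\|$ for every $f\in L^2$, and $[\,\|u\nabla\theta_z\|\,]\le C\|u\|/r$. The product rule therefore gives

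$$
\big|[L(\theta_zu)]-L(u)\big|\le C\|u\|/r. \tag{5}
$$

Next, $\widehat{\theta_zu}(j)=\sum_l\hat u(j-l)\hat\theta(l)e^{-2\pi il\cdot z}$. Parseval's identity in $z$ gives

$$
[A(\theta_zu)]^2=\sum_{k,l}N(2\pi(k+l))^2\,|\hat u(k)|^2|\hat\theta(l)|^2 .
$$

Since $|N(k+l)-N(k)|\le N(l)$, the triangle inequality in $\ell^2$ yields

$$
\big|[A(\theta_zu)]-A(u)\big|\le A(\theta)\|u\|\le C\|u\|/r. \tag{6}
$$

Finally, apply (4) to $\theta_zu$, with the vector $\tau$ belonging to $B_r(z)$:

$$
|A(\theta_zu)-L(\theta_zu)|\le C\big(\sigma\|\theta_z\nabla u\|+\|u\nabla\theta_z\|\big).
$$

Take $[\,\cdot\,]$ of both sides and use (5) and (6). ∎

## 3. Proof of Theorem 1

### Part (a)

Let $0<\delta<1$. Since $U(y)=o(y)$ as $y\to\infty$, we have $U(\|\nabla u\|^2)\le\delta L(u)^2+C_\delta$. The definition of $\mathcal B$ then gives

$$
\mathrm{SGL}_\varepsilon(u)\ge(1-\delta)G_\varepsilon(u)-C_\delta\,\varepsilon\qquad(u\in H^1(\Omega)). \tag{7}
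$$

Let $\Phi(t)=\int_0^t(y(1-y))_+\,dy$. This function is $C^1$ and Lipschitz, with $0\le\Phi'\le\sqrt W$. By the arithmetic–geometric mean inequality,

$$
G_\varepsilon(u_\varepsilon)\ge\int_\Omega\sqrt{W(u_\varepsilon)}\,N(\nabla u_\varepsilon)\ge V(\Phi(u_\varepsilon);\Omega). \tag{8}
$$

Since $\Phi(u_\varepsilon)\to c\chi_D$ in $L^1$, lower semicontinuity gives $\liminf G_\varepsilon(u_\varepsilon)\ge P(D;\Omega)$. Now use (7) and let $\delta\to0$. If $u_\varepsilon\in H^1_0$, extend it by zero and replace $\Omega$ by $\mathbb R^2$ in (8). ∎

### Part (b)

Write $P(\cdot)=P(\cdot\,;\mathbb R^2)$ and fix $0<\delta<\frac14$. Constants may depend on $\delta$ and $D$, but not on $\varepsilon$.

**Step 1: a smooth set.** Shrink $D$ slightly towards the centre of $\Omega$, and mollify its characteristic function. Neither operation increases $V$. We obtain $f\in C_c^\infty(\Omega)$ with

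$$\|f-\chi_D\|_{L^1}\le\delta^2,\qquad c\int N(\nabla f)\le P(D).$$

The coarea formula gives $\int_0^1P(\{f>t\})\,dt\le P(D)$. By Sard's theorem there is a regular value $t\in(\delta,1-\delta)$ such that $D'=\{f>t\}$ satisfies

$$
P(D')\le\frac{P(D)}{1-2\delta},\qquad |D'\triangle D|\le\delta .
$$

The second bound holds because $|f-\chi_D|\ge\delta$ on $D'\triangle D$.

Let $\Sigma=\{f=t\}$ and $g=(f-t)/w$. Here $w$ is a smooth positive function on $\overline\Omega$, chosen so close to $N(\nabla f)$ on $\Sigma$ that

$$
\lambda:=N(\nabla g)=N(\nabla f)/w\in\big[(1+\delta)^{-1},\,1+\delta\big]\quad\text{on }\Sigma .
$$

We have $g<0$ on $\partial\Omega$. For small $h>0$, the band $Z=\{|g|\le h\}$ is a compact subset of $\Omega$ on which $\nabla g\ne0$.

**Step 2: a profile.** The function $\gamma_0(y)=(1+e^{-y/2})^{-1}$ solves $2\gamma_0'=\sqrt{W(\gamma_0)}$, so $\int_{\mathbb R}(\gamma_0'^2+\frac14W(\gamma_0))=c$. Cut off its exponential tails. This gives a smooth $\gamma:\mathbb R\to[0,1]$, equal to $0$ near $-\infty$ and to $1$ near $+\infty$, with $\int_{\mathbb R}(\gamma'^2+\frac14W(\gamma))\le(1+\delta)c$. Set

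$$u_\varepsilon=\gamma(g/\varepsilon).$$

Then $u_\varepsilon\to\chi_{D'}$ in $L^1$. For small $\varepsilon$ we have $u_\varepsilon\in C_c^\infty(\Omega)$, and $\nabla u_\varepsilon$ vanishes outside $Z$.

For $F\in C_c(\mathbb R)$ and continuous $\varphi$, the coarea formula gives

$$
\frac1\varepsilon\int_\Omega F(g/\varepsilon)\,\varphi
=\int_{\mathbb R}F(y)\int_{\{g=\varepsilon y\}}\frac{\varphi}{|\nabla g|}\,d\mathcal H^1dy
\longrightarrow\int_{\mathbb R}F\ \int_\Sigma\frac{\varphi}{|\nabla g|}\,d\mathcal H^1 .
$$

Hence $\varepsilon\|\nabla u_\varepsilon\|^2\to\int_{\mathbb R}\gamma'^2\int_\Sigma|\nabla g|\,d\mathcal H^1$. Since $|\nabla g|=\lambda/N(\nu)$ on $\Sigma$, we also get

$$
\lim_{\varepsilon\to0}G_\varepsilon(u_\varepsilon)
=\int_\Sigma\int_{\mathbb R}\Big(\lambda\gamma'^2+\frac{W(\gamma)}{4\lambda}\Big)N(\nu)\,dy\,d\mathcal H^1
\le\frac{(1+\delta)^2}{1-2\delta}P(D). \tag{9}
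$$

**Step 3: passing to shearlets.** Suppose a ball of small radius $r$ meets $Z$ at a point $x_0$. Choose a unit vector $\tau\perp\nabla g(x_0)$. On the part of the ball inside $Z$,

$$|\tau\cdot\nabla g|\le Cr\le C'r|\nabla g|.$$

The gradient $\nabla u_\varepsilon$ is parallel to $\nabla g$ and vanishes outside $Z$. So Lemma 3 applies with $\sigma=C'r$.

Take $r=\varepsilon^{1/4}$. Since $\|u_\varepsilon\|\le1$ and $\|\nabla u_\varepsilon\|\le C\varepsilon^{-1/2}$, we obtain

$$|A(u_\varepsilon)-L(u_\varepsilon)|\le C\varepsilon^{-1/4},\qquad A(u_\varepsilon)+L(u_\varepsilon)\le C\varepsilon^{-1/2}.$$

Multiplying these bounds and using (3) with $q=N^2$ gives

$$
\big|\,|u_\varepsilon|_B^2-L(u_\varepsilon)^2\big|\le C\varepsilon^{-3/4}. \tag{10}
$$

If $\Sigma\neq\emptyset$, then $U(\|\nabla u_\varepsilon\|^2)$ is of order $\varepsilon^{-1}/\log(1/\varepsilon)$. This dominates $\varepsilon^{-3/4}$, so $u_\varepsilon\in\mathcal B$ for small $\varepsilon$. If $\Sigma=\emptyset$, then $u_\varepsilon=0\in\mathcal B$ for small $\varepsilon$. In both cases (10) gives

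$$\mathrm{SGL}_\varepsilon(u_\varepsilon)=G_\varepsilon(u_\varepsilon)+O(\varepsilon^{1/4}).$$

Thus (9) holds with $\mathrm{SGL}_\varepsilon$ in place of $G_\varepsilon$. Letting $\delta\to0$ and taking a diagonal family, we get $u_\varepsilon\in C_c^\infty(\Omega)$ with $u_\varepsilon\to\chi_D$ and $\limsup\mathrm{SGL}_\varepsilon(u_\varepsilon)\le P(D)$. Part (a) supplies the matching lower bound. ∎

## 4. The correction is necessary

Call a unit vector $n$ *exposed* if some $p\in K$ satisfies $|p\cdot\xi|=N(\xi)$ exactly when $\xi\in\mathbb Rn$. Every norm has an exposed vector: let $n$ minimise $N$ on the unit circle and take $p=N(n)n$. If the unit ball of $N$ is strictly convex, every unit vector is exposed.

**Proposition 4.** *Suppose $q(n)\ne N(n)^2$ for some exposed $n$. Then there is a rectangle $D$ with $\overline D\subset\Omega$ for which no family $u_\varepsilon\in H_0^1(\Omega)$ satisfies both $u_\varepsilon\to\chi_D$ in $L^1$ and $\mathrm{SGL}_\varepsilon(u_\varepsilon)\to P(D)$.*

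*Proof.* Let $\tau\perp n$ be a unit vector. Let $D$ be centred in $\Omega$, with sides of length $\frac12$ along $\tau$ and $b\le\frac12$ along $n$. Then $P(D)=cN(n)+2cbN(\tau)$. Suppose such a family exists. The constants below do not depend on $b$.

By (7) and (8), $G_\varepsilon(u_\varepsilon)\to P(D)$. Hence $\|u_\varepsilon\|$ stays bounded, $e:=\limsup\varepsilon\|\nabla u_\varepsilon\|^2$ is finite, and

$$
\varepsilon\big(|u_\varepsilon|_B^2-L(u_\varepsilon)^2\big)\to0. \tag{11}
$$

The Cauchy–Schwarz inequality, applied to the middle term of (8), gives $P(D)\le C\sqrt{eP(D)}$. Thus $e\ge1/C$. We show that also $e\le Cb$, which is a contradiction for small $b$.

Let $p$ expose $n$, and put $R(\xi)=N(\xi)^2-(p\cdot\xi)^2$. This function is nonnegative and vanishes only on $\mathbb Rn$. As in (8),

$$
G_\varepsilon(u_\varepsilon)\ge\varepsilon\int R(\nabla u_\varepsilon)+\int|p\cdot\nabla\Phi(u_\varepsilon)|.
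$$

The total variation of a directional derivative is lower semicontinuous in $L^1$. So the lower limit of the last term is at least $c\int_{\partial D}|p\cdot\nu|\,d\mathcal H^1\ge cN(n)$. Therefore

$$
\limsup\ \varepsilon\int R(\nabla u_\varepsilon)\le 2cbN(\tau). \tag{12}
$$

Put $d=|q(n)-N(n)^2|>0$. By evenness, homogeneity and compactness of the circle, there are $C_1,C_2$ such that, for both $F=q$ and $F=N^2$,

$$
\big|F(\xi)-F(n)|\xi|^2\big|\le\tfrac d4|\xi|^2+C_1(\tau\cdot\xi)^2,
\qquad
2C_1(\tau\cdot\xi)^2\le\tfrac d4|\xi|^2+C_2R(\xi).
$$

Use the first inequality for $q$ at $\xi=2\pi k$ and for $N^2$ at $\xi=\nabla u_\varepsilon(x)$. After Parseval's identity, use the second at $\xi=\nabla u_\varepsilon(x)$. The result is

$$
\tfrac d4\|\nabla u_\varepsilon\|^2\le\Big|\sum_kq(2\pi k)|\hat u_\varepsilon(k)|^2-L(u_\varepsilon)^2\Big|+C_2\int R(\nabla u_\varepsilon).
$$

Multiply by $\varepsilon$ and apply (3), (11) and (12). This gives $e\le Cb$. ∎

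In particular, **for strictly convex norms the conclusion of Theorem 1(b) holds for all $D$ if and only if $q=N^2$.**

Now assume the condition (2) printed in [PS]. Then $\kappa=\frac12$. Since $n_j^2\le|n_j|\max\{|n_1|,|n_2|\}$, we get $q\le\frac12N^2$. By Proposition 4, recovery fails for every norm. The factor $\frac12$ arises because positive scales sweep out only the half-plane $H_k$ in Lemma 2.

Renormalising $\psi$ to make $\kappa=1$ is not enough. The weight formula in (2), evaluated on the diagonal, shows that $\omega_j(1)\ne0$ for some $j$. Choose $n$ near the diagonal with $|n_j|$ the smaller coordinate. Then $q(n)<N(n)^2$, so recovery still fails for every strictly convex norm. This second discrepancy enters in Step 2 of the proof of [PS, Proposition 3.2], where the function is sheared but the square of translations is not.

## 5. The restriction to $\mathcal B$ can be dropped

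Set $E_\varepsilon=+\infty$ on $L^1\setminus L^2$.

**Theorem 5.** *If $q=N^2$, then both $E_\varepsilon$ and $\mathrm{SGL}_\varepsilon$ Γ-converge in $L^1(\mathbb T^2)$. The limit equals $P(D;\mathbb T^2)$ at $u=\chi_D$, and $+\infty$ if $u$ is not a characteristic function.*

*Proof.* Since $E_\varepsilon\le\mathrm{SGL}_\varepsilon$, we need only the upper bound for $\mathrm{SGL}_\varepsilon$ and the lower bound for $E_\varepsilon$.

For the upper bound, carry out Steps 1–3 of Section 3 on $\mathbb T^2$, without shrinking $D$. If $\Sigma$ is empty, then $u_\varepsilon$ is eventually the constant $0$ or $1$, which lies in $\mathcal B$.

For the lower bound, let $u_\varepsilon\to u$ in $L^1$ along a sequence with $E_\varepsilon(u_\varepsilon)\le C$. Then $\int W(u_\varepsilon)\to0$, so $\|u_\varepsilon\|\le C$ and $u=\chi_D$ for some $D$. Lemma 2 gives $m(k)\ge|k|^2/C-C$. Hence $u_\varepsilon\in H^1(\mathbb T^2)$ and $\|\nabla u_\varepsilon\|\le C\varepsilon^{-1/2}$.

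Fix $p\in C^1(\mathbb T^2;K)$. For each $z$ we have $|p(z)\cdot\xi|\le N(\xi)$, so Parseval's identity gives $\|p(z)\cdot\nabla v\|\le A(v)$. Take $v=\theta_zu_\varepsilon$, with the window from Lemma 3. Since $|p-p(z)|\le Cr$ on its support,

$$
\|\theta_z\,p\cdot\nabla u_\varepsilon\|\le A(\theta_zu_\varepsilon)+Cr\|\theta_z\nabla u_\varepsilon\|+C\|u_\varepsilon\nabla\theta_z\|.
$$

Take $[\,\cdot\,]$ and use (6), which holds for every function in $H^1(\mathbb T^2)$. With $r=\varepsilon^{1/4}$ this yields

$$\|p\cdot\nabla u_\varepsilon\|\le A(u_\varepsilon)+C\varepsilon^{-1/4}.$$

Squaring and using (3), we obtain

$$
E_\varepsilon(u_\varepsilon)+C\varepsilon^{1/4}
\ge\int\Big(\varepsilon(p\cdot\nabla u_\varepsilon)^2+\frac{W(u_\varepsilon)}{4\varepsilon}\Big)
\ge\int|p\cdot\nabla\Phi(u_\varepsilon)|
\ge\int\Phi(u_\varepsilon)\operatorname{div}p .
$$

The right side tends to $c\int_D\operatorname{div}p$. Taking the supremum over $p$ gives $\liminf E_\varepsilon(u_\varepsilon)\ge P(D;\mathbb T^2)$. ∎
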